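\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LR}[1]{{\langle {#1} \rangle}}
\newcommand{\ha}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Zakharov system with wave data below $H^{-1/2}$]{Well-posedness of the two-dimensional\\ Zakharov system with wave data below $H^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Zakharov system on $\R^2$ with Schr\"odinger data in $H^s$ and wave data in $H^l$. The known well-posedness results require $l\ge-1/2$, and for $l<-1/2$ the flow cannot be $C^2$. We prove that the system is nevertheless locally well-posed for $-2/3<l<-1/2$ and $-3l-3/2<s<\min(l+2,6l+5)$. Thus the line $l=-1/2$ can be crossed for every $0<s<3/2$. For $7/5\le s<3/2$ the resulting condition $l>s-2$ is optimal up to the endpoint.
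\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Zakharov system
\begin{equation}\label{Z0}
\begin{cases}
i\partial_tu+\Delta u=nu,\qquad (t,x)\in\R\times\R^d,\\
\partial_t^2n-\Delta n=\Delta|u|^2,
\end{cases}
\end{equation}
where $u$ is complex valued and $n$ is real valued. It was derived by Zakharov \cite{Za72} to describe Langmuir waves in a plasma. For the local theory in Sobolev spaces, see \cite{OT92}, \cite{BC96}, \cite{GTV97} for the earlier results, \cite{BHHT09}, \cite{BH11}, \cite{CW21}, \cite{Sa22} for $d\le3$, and \cite{CHN23} for $d\ge4$. Ill-posedness results can be found in \cite{Ho07}, \cite{BHHT09}, \cite{Gr22}.

Our goal is to decide whether the restriction on the regularity of $n$ which is common to all well-posedness results for $d=2$ is necessary. As in \cite{CHN23} and \cite{Sa22}, we put $V=n-i|\nabla|^{-1}\partial_tn$ and work with the first order system
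\begin{equation}\label{Z}
\begin{cases}
i\partial_tu+\Delta u=(\re V)u,\qquad (t,x)\in\R\times\R^2,\\
i\partial_tV+|\nabla|V=-|\nabla||u|^2,\\
(u,V)(0)=(u_0,V_0)\in H^s(\R^2)\times H^l(\R^2).
\end{cases}
\end{equation}
Our main result is the following.

\begin{thm}\label{mth}
Let
\begin{equation}\label{range}
-\frac23<l<-\frac12,\qquad -3l-\frac32<s<\min(l+2,\,6l+5).
\end{equation}
Then \eqref{Z} is locally well-posed in $H^s(\R^2)\times H^l(\R^2)$. More precisely, for every $\varrho>0$ there is $T>0$ such that each datum of norm at most $\varrho$ has a solution in $C([-T,T];H^s\times H^l)$, which depends continuously on the datum. It is unique among the solutions for which $u$ is the restriction of a function in the space $X^\sigma$ defined in Section 2.
\end{thm}

Let us compare this with earlier work. Ginibre, Tsutsumi and Velo \cite{GTV97} treated $l\ge0$. Bejenaru, Herr, Holmer and Tataru \cite{BHHT09} proved well-posedness in $L^2\times H^{-1/2}$, and showed that the flow is not $C^2$ if $l<-1/2$. Sanwal \cite{Sa22} obtained the range
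\[
l>-\tfrac12,\qquad \max\bigl(l-1,\tfrac l2+\tfrac14\bigr)<s<l+2,
\]
which, up to its boundary, is the full range in which the flow is smooth. See also Chen and Wu \cite{CW21}. The scaling exponent for the wave is $l=-1$. To our knowledge, no well-posedness result was available for any $l<-1/2$.

Theorem \ref{mth} shows that no point of the open edge $\{l=-1/2,\ 0<s<3/2\}$ lies on the true boundary of well-posedness. If $1/2\le s\le1$, and in particular for Schr\"odinger data of finite energy, every $l\in(-2/3,-1/2)$ is allowed. Classical solutions belong to the uniqueness class, so the flow is consistent with the usual one. For $7/5\le s<3/2$, the lower bound on $l$ in \eqref{range} is $l>s-2$. The constraint $s\le l+2$ is familiar from the works just quoted, and the next statement confirms that it is also needed for a merely continuous flow.

\begin{thm}\label{sharp}
Let $-1\le l<0$, $s>l+2$ and $T>0$. Then \eqref{Z} has no continuous solution map from a neighborhood of $0$ in $H^s\times H^l$ to $C([0,T];H^s\times H^l)$.
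\end{thm}

\begin{proof}
Suppose that there is one. Fix a small $u_0\in C_0^\infty\setminus\{0\}$ and let $u$ be the first component of the solution with datum $(u_0,0)$. Choose $\varphi\in C_0^\infty(\R^2)$ and $\zeta\in C_0^\infty((0,T)\times\R^2)$ such that
\[
c:=\iint\varphi(x+te_1)\,u\,\zeta\,dxdt\ne0.
\]
Take $\max(0,2-s)<a<-l$, and let $(u_K,V_K)$ be the solution with datum $(u_0,K^a\varphi e^{iKx_1})$. Then $u_K\to u$ in $C([0,T];H^s)$ as $K\to\infty$. Since $s>1$, Duhamel's formula gives
\[
V_K=K^ae^{iK(x_1+t)}\varphi(x+te_1)+o(K^a)\quad\text{in }L^\infty_tL^2_x .
\]
We integrate the Schr\"odinger equation against $\zeta e^{-iK(x_1+t)}$. The left-hand side is $O(K^{2-s})$, while the right-hand side is $(c/2+o(1))K^a$. This contradicts $a>2-s$.
\end{proof}

We do not treat the endpoint $s=l+2$, and we do not claim that the conditions $l>-2/3$, $s>-3l-3/2$ and $s<6l+5$ are optimal.

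Next we describe the proof of Theorem \ref{mth}. The exponent $-1/2$ comes from backscattering, in which a wave of frequency $2N$ reflects a Schr\"odinger wave of frequency $N$. This interaction is not transversal. For $l<-1/2$ it is perturbative only on time intervals of length $N^{4l+2}$. However, the potential is real, and a reflection changes the temporal frequency $N^2$ of $u$ only by $O(N)$. We therefore decompose $u$ with respect to the \emph{temporal} frequency, and show that the mass of each piece is almost conserved. The free wave stays in the linear operator throughout, and we iterate only the smoother remainder of $V$.

Estimates on frequency dependent time scales were combined with energy estimates by Koch and Tataru \cite{KT07} and by Ionescu, Kenig and Tataru \cite{IKT08}. The exchange of space derivatives for time derivatives goes back to Kato \cite{Ka87} and was used for \eqref{Z0} in \cite{OT92}. Temporal frequency weights also play a central role in \cite{CHN23}.

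Section 2 contains the function spaces and the multilinear estimates. In Section 3 we prove the key estimate, which concerns the linear Schr\"odinger equation with a rough wave potential. Theorem \ref{mth} is deduced in Section 4.

\medskip
We write $A\lesssim B$ if $A\le CB$, and $A\lesssim_RB$ if $C$ may depend on $R$. The letters $N,N_1,N_2$ denote dyadic numbers $\ge1$. Let $1=\sum_N\psi_N$ be a smooth dyadic partition of unity on $[0,\infty)$, where for $N\ge2$ the $\psi_N$ are dilates of one function and are supported in $[N/2,2N]$. We set
\[
P_N=\psi_N(|\nabla|),\qquad Q_N=\psi_N(|\partial_t|^{1/2}).
\]
For $N\ge2$, $Q_N$ is the convolution in time with $q_N(t)=N^2q(N^2t)$, where $q\in\mathcal S(\R)$. The space-time Fourier transform of $u$ is $\ha u(\tau,\xi)$.

\section{Preliminaries for Theorem \ref{mth}}
From now on we assume \eqref{range} and put $\alpha=l+1\in(1/3,1/2)$. We fix $\kappa,\sigma,\gamma$ such that
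\begin{gather}
-4l-2<\kappa<2\alpha,\qquad \frac\kappa4<\sigma<\min\Bigl(\alpha,s-\frac\kappa2\Bigr),\qquad 0<\gamma<\min(\alpha,2\sigma),\label{par1}\\
s+\frac\kappa2<2\gamma+2\sigma,\qquad\text{and}\qquad s<\alpha+\sigma\ \text{ if }s\le-l.\label{par2}
\end{gather}
To see that this is possible, consider the limiting values
\[
\kappa_0=-4l-2,\qquad\sigma_0=\min(\alpha,s-\kappa_0/2),\qquad\gamma_0=\min(\alpha,2\sigma_0).
\]
By \eqref{range} we have $\kappa_0<2\alpha$ and $\kappa_0<4\sigma_0$. If $s>-l$, then $\sigma_0=\gamma_0=\alpha$, and \eqref{par2} becomes $s<6l+5$. If $s\le-l$, then $\sigma_0=s-\kappa_0/2$, and \eqref{par2} becomes $\kappa_0<2\gamma_0+\sigma_0$ and $\kappa_0<2\alpha$, which hold. Hence we can take $(\kappa,\sigma,\gamma)$ close to $(\kappa_0,\sigma_0,\gamma_0)$.

We then fix $\delta>0$ sufficiently small in terms of these exponents, and $\eta>0$ sufficiently small in terms of $\delta$. Let $b=1/2+\eta$. In a factor $N^{C\eta}$ the constant $C$ is absolute.

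Define the parabolic frequency and the modulation weight by
\[
\Lambda=(1+|\xi|^2+|\tau|)^{1/2},\qquad \fa=\bigl|\tau+|\xi|^2\bigr|+\LR\xi^\kappa .
\]
The term $\LR\xi^\kappa$ corresponds to the time scale $\LR\xi^{-\kappa}$. Note that $\Lambda^\kappa\lesssim\fa\lesssim\Lambda^2$. We use the norms
\begin{gather*}
\|u\|_{X^\beta}=\|\Lambda^\beta\fa^{1/2}\ha u\|_{L^2},\qquad
\|F\|_{Y^\beta}=\|\Lambda^\beta\fa^{-1/2}\ha F\|_{L^2},\\
\|V\|_{W^{r,c}}=\|\LR\xi^r\LR{\tau-|\xi|}^c\,\ha V\|_{L^2},
\end{gather*}
and write $X=X^0$. Then $(X^\beta)^*=Y^{-\beta}$, $L^2\subset X^{-1}$ and $X^\sigma\subset C(\R;L^2)$. Let $\Pi_N$ be the Fourier projection to $\{N\le\Lambda<2N\}$, and let
\[
\cH=\bigl\{(\tau,\xi):\bigl|\tau+|\xi|^2\bigr|\le\Lambda^2/10\bigr\}.
\]
On $\cH$ we have $|\tau|\sim|\xi|^2\sim\Lambda^2$ when $\Lambda$ is large. Outside $\cH$ we have $\fa\sim|\tau+|\xi|^2|\sim\Lambda^2$. In particular
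\begin{equation}\label{symbol}
\fa^{1/2}\lesssim\fa^{-1/2}\bigl|\tau+|\xi|^2\bigr|+\Lambda^{\kappa/2}\one_{\cH}.
\end{equation}

We recall some standard facts, see \cite{GTV97}, \cite{Tao06}. Fix $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. For every interval $I$, $|c|<1/2$ and $0<T\le1$,
\begin{gather}
\|\one_IV\|_{W^{r,c}}\lesssim\|V\|_{W^{r,c}},\qquad
\|\one_{[-T,T]}G\|_{W^{r,b-1}}\lesssim T^\eta\|G\|_{W^{r,b-1+\eta}},\label{cutoff}\\
\Bigl\|\chi(t)\Bigl(e^{it|\nabla|}V_0-i\int_0^te^{i(t-t')|\nabla|}G(t')\,dt'\Bigr)\Bigr\|_{W^{r,b}}\lesssim\|V_0\|_{H^r}+\|G\|_{W^{r,b-1}}.\label{duhamel}
\end{gather}

\begin{lem}\label{lem-str}
Let $v_j=\Pi_{N_j}v_j$ and $N_2\le N_1$. Then
\begin{align}
\|v_1\|_{L^4}+\|v_1\|_{L^2_tL^\infty_x}&\lesssim N_1^\eta\|v_1\|_X,\label{str}\\
\|v_1\ov{v_2}\|_{L^2}&\lesssim N_1^{2\eta}(N_2/N_1)^{1/2}\|v_1\|_X\|v_2\|_X.\label{bil}
\end{align}
\end{lem}

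\begin{proof}
We have $\|\LR{\tau+|\xi|^2}^{1/2+\eta/4}\ha v_j\|_{L^2}\lesssim N_j^{\eta/2}\|v_j\|_X$, so estimates for free solutions transfer to $v_j$ with this loss. The $L^4$ bound is then the Strichartz estimate. For the $L^2_tL^\infty_x$ bound, we use a Strichartz pair close to $(2,\infty)$ and Bernstein's inequality on unit time intervals, and sum the squares.

If $N_1\sim N_2$, then \eqref{bil} follows from \eqref{str}. Let $N_2\ll N_1$. For the part of $v_1$ with Fourier support in $\cH$, \eqref{bil} follows from Bourgain's estimate \cite{Bo98}
\[
\|e^{it\Delta}f\,\ov{e^{it\Delta}g}\|_{L^2}\lesssim(N_2/N_1)^{1/2}\|f\|_{L^2}\|g\|_{L^2},
\]
valid when $f$ has frequencies $\sim N_1$ and $g$ has frequencies $\lesssim N_2$. The remaining part of $v_1$ has $L^2$ norm $\lesssim N_1^{-1}\|v_1\|_X$, and $\|v_2\|_{L^\infty}\lesssim N_2^{1+\eta}\|v_2\|_X$.
\end{proof}

The next proposition controls the resonant interactions. It is a short time variant of estimates in \cite{BHHT09}, for which we give an elementary proof. A decomposition into thin annuli was used for the periodic problem in \cite{Kis13}. As in \cite[Section 3]{Kin22}, we apply the Cauchy--Schwarz inequality and estimate the resulting measure according to the size of the transversality.

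\begin{prop}\label{prop-trans}
Let $1\le L\le N$, $1\le K\lesssim N$ and $\lambda\in\R$. Let $f,g,h\ge0$, where $f$ and $g$ are supported in $\{|\xi|\sim N\}$ and $h$ is supported in $\{\LR k\sim K\}$. Put $\Omega=|\xi|^2-|\xi'|^2+|\xi-\xi'|$. Then
\begin{equation}\label{trans}
\iint_{|\Omega-\lambda|\lesssim L}h(\xi-\xi')f(\xi)g(\xi')\,d\xi d\xi'\lesssim L^{3/4}K^{-1/2}\|h\|_{L^2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
If $K\lesssim1$, this is Young's inequality. So we assume that $K$, and hence $N$, is large. Let $h_j$ be the restriction of $h$ to $jL\le|k|<(j+1)L$, and let $f_m$ be the restriction of $f$ to $mL\le|\xi|^2<(m+1)L$. These interact only with the restriction $g_{j,m}$ of $g$ to the set where $|\xi'|^2=(m+j)L-\lambda+O(L)$. For fixed $j$, these sets have bounded overlap. Put
\[
E_{j,m}=\sup_{k\in\supp h_j}\bigl|\{\xi\in\supp f_m:\ \xi-k\in\supp g,\ |\Omega(\xi,\xi-k)-\lambda|\lesssim L\}\bigr|.
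\]
We apply the Cauchy--Schwarz inequality, first in $(\xi,\xi')$ and then in $(j,m)$. The left-hand side of \eqref{trans} is at most
\[
\sum_{j,m}E_{j,m}^{1/2}\|h_j\|_{L^2}\|f_m\|_{L^2}\|g_{j,m}\|_{L^2}
\lesssim\Bigl(\sup_m\sum_jE_{j,m}\Bigr)^{1/2}\|h\|_{L^2}\|f\|_{L^2}\|g\|_{L^2}.
\]
It remains to prove that
\begin{equation}\label{measure}
\sum_jE_{j,m}\lesssim L^{3/2}K^{-1}.
\end{equation}

Fix $m$ such that the sum is nonzero, and let $r=(mL)^{1/2}\sim N$. Denote by $\xi_\parallel$ and $\xi_\perp$ the components of $\xi$ parallel and orthogonal to $k$. The condition on $\Omega$ reads
\begin{equation}\label{strip}
2|k|\xi_\parallel=|k|^2-|k|+\lambda+O(L).
\end{equation}
Thus $\xi_\parallel$ lies in an interval of length $O(L/K)$. For fixed $\xi_\parallel$, the condition $\xi\in\supp f_m$ confines $\xi_\perp$ to a set of measure $\lesssim L(L+|r^2-\xi_\parallel^2|)^{-1/2}$. In particular $E_{j,m}\lesssim L^{3/2}K^{-1}$ for every $j$.

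This bound improves unless the strip \eqref{strip} is nearly tangent to the circle $|\xi|=r$. Let $p_\pm(y)=y^2-y+\lambda\pm2ry$. By \eqref{strip},
\[
2|k|(\xi_\parallel\pm r)=p_\pm(|k|)+O(L).
\]
Since $r^2-\lambda=|\xi'|^2+O(N)$ for some $\xi'\in\supp g$, the discriminants of $p_\pm$ are positive and comparable to $N^2$. Hence $|p_\pm(y)|\gtrsim N\operatorname{dist}(y,Z)$, where $Z$ is the set of the roots of $p_+$ and $p_-$.

Let $\nu(j)$ be the integer part of $L^{-1}\operatorname{dist}([jL,(j+1)L],Z)$. If $\nu(j)\ge1$, we obtain
\[
|r^2-\xi_\parallel^2|\ge r\min_\pm|\xi_\parallel\pm r|\gtrsim N^2K^{-1}\nu(j)L\gtrsim N\nu(j)L,
\]
and therefore $E_{j,m}\lesssim L^{3/2}K^{-1}(N\nu(j))^{-1/2}$. Each value of $\nu$ is taken $O(1)$ times, and there are $O(N)$ indices $j$. Summation gives \eqref{measure}.
\end{proof}

\begin{prop}\label{prop-tri}
Let $-1\le r\le-1/2$, $v_j=\Pi_{N_j}v_j$ and $N=\max(N_1,N_2)$. For every interval $I$,
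\begin{equation}\label{tri1}
\Bigl|\int_I\!\int Vv_1\ov{v_2}\,dxdt\Bigr|\lesssim N^{-r-\frac12-\frac\kappa4+C\eta}\|V\|_{W^{r,\frac12-2\eta}}\|v_1\|_X\|v_2\|_X.
\end{equation}
If $N\ge2^{10}\min(N_1,N_2)$, or if one of $\ha v_1$, $\ha v_2$ vanishes on $\cH$, then
\begin{equation}\label{tri2}
\Bigl|\int_I\!\int Vv_1\ov{v_2}\,dxdt\Bigr|\lesssim N^{-r-1+C\eta}\|V\|_{W^{r,\frac12-2\eta}}\|v_1\|_X\|v_2\|_X.
\end{equation}
The same bounds hold with $\ov V$ in place of $V$ in the integrals.
\end{prop}

\begin{proof}
The last claim follows by conjugation. By \eqref{cutoff} we may take $I=\R$. We normalize the three norms to be $1$. Only the part of $V$ with $\Lambda\lesssim N$ contributes, and we discard the rest. Then
\begin{equation}\label{foliate}
V=\int_{|\lambda_0|\lesssim N^2}e^{it\lambda_0}e^{it|\nabla|}V_{\lambda_0}\,d\lambda_0,\qquad\int\|V_{\lambda_0}\|_{H^r}\,d\lambda_0\lesssim N^{C\eta}.
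\end{equation}
We split each $v_j$ into its parts with Fourier support inside and outside $\cH$. There are three cases.

\underline{Case 1: $\ha v_j$ vanishes on $\cH$ for some $j$ with $N_j>2^{-10}N$.}
This factor has $L^2$ norm $\lesssim N^{-1}$. We put the other factor in $L^2_tL^\infty_x$ by \eqref{str}. Since \eqref{foliate} gives $\|V\|_{L^\infty_tL^2_x}\lesssim N^{-r+C\eta}$, we get \eqref{tri2}.

\underline{Case 2: $N\ge2^{10}\min(N_1,N_2)$, and the factor of frequency $N$ lives on $\cH$.}
Only the part of $V$ with $|\tau|\sim N^2$ and $|\xi|\lesssim N$ contributes. Its modulation is $\sim N^2$, so its $L^2$ norm is $\lesssim N^{-r-1+C\eta}$. The $L^4$ bound in \eqref{str} gives \eqref{tri2}.

\underline{Case 3: $N_1\sim N_2$, and both factors live on $\cH$.}
We may assume that $N$ is large. Put $L=N^\kappa$, and split $v_j=\sum_pv_{j,p}$ according to $pL\le\tau+|\xi|^2<(p+1)L$, where $|p|\lesssim N^2$. Since $\fa\sim\LR pL$ there,
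\[
\sum_pL^{1/2}\|v_{j,p}\|_{L^2}\lesssim N^\eta .
\]
Fix $p_1$, $p_2$, $\lambda_0$ and a dyadic $K\lesssim N$. We apply the Cauchy--Schwarz inequality in $\tau$, and then Proposition \ref{prop-trans} with $f=\|\ha v_{2,p_2}\|_{L^2_\tau}$ and $g=\|\ha v_{1,p_1}\|_{L^2_\tau}$. This yields
\begin{multline*}
\Bigl|\iint\bigl(e^{it\lambda_0}e^{it|\nabla|}P_KV_{\lambda_0}\bigr)v_{1,p_1}\ov{v_{2,p_2}}\,dxdt\Bigr|\\
\lesssim L^{3/4}K^{-r-1/2}\|V_{\lambda_0}\|_{H^r}\|v_{1,p_1}\|_{L^2}\|v_{2,p_2}\|_{L^2}.
\end{multline*}
Summing over $p_1,p_2,K$ and integrating in $\lambda_0$, we obtain \eqref{tri1} in this case. As \eqref{tri2} implies \eqref{tri1}, the proof is complete.
\end{proof}

Dyadic summation gives two consequences:
\begin{gather}
\|(\re V)u\|_{Y^\beta}\lesssim\|V\|_{W^{l,b}}\|u\|_{X^{\beta-\delta}}\qquad(-\kappa/2\le\beta\le\sigma),\label{prod1}\\
\Bigl|\int_I\!\int Vu\ov w\Bigr|+\Bigl|\int_I\!\int\ov Vu\ov w\Bigr|\lesssim\|V\|_{W^{-\frac12,\frac12-2\eta}}\|u\|_{X^\sigma}\|w\|_{X^{-\kappa/2}}.\label{prod2}
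\end{gather}
In \eqref{prod1}, the terms with $N_1\sim N_2$ are summable because $\kappa>-4l-2$, and the others because $|\beta|\le\max(\kappa/2,\sigma)<\alpha$. In \eqref{prod2} the corresponding conditions are $\sigma>\kappa/4$ and $\kappa<1$. The product in \eqref{Z} is always understood through \eqref{prod1}. By density, it is local in time, and it agrees with the usual product for regular functions.

To work on the whole time axis we add a damping term. Fix a smooth, odd, nondecreasing function $\theta(t)$ with $\theta=0$ on $[-1,1]$ and $\theta=1$ on $[2,\infty)$, and put
\[
\cL_V=i\partial_t+\Delta+i\theta(t)-\re V.
\]
Suppose that $V,Z\in W^{l,b}$, $w,u'\in X^\sigma$ and $\cL_Vw=(\re Z)u'$. Then
\begin{equation}\label{mass}
\|w(t)\|_{L^2}^2+2\int_0^t\theta\|w\|_{L^2_x}^2\,dt'=\|w(0)\|_{L^2}^2+2\im\int_0^t\!\!\int(\re Z)u'\ov w .
\end{equation}
To justify this, note that $(i\partial_t+\Delta)w\in Y^\sigma$ by \eqref{prod1}. Moreover
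\[
\|\one_Iw\|_{X^{-\sigma}}\lesssim\|\fa^{(1-\sigma)/2}\ha{\one_Iw}\|_{L^2}\lesssim\|w\|_X,
\]
since $\one_I$ is a multiplier on $H^{(1-\sigma)/2}(\R)$. Hence we can pass to the limit in the mass identity for $\sum_{N\le M}\Pi_Nw$. The term $\int_I\int(\re V)|w|^2$ is real, by density and Proposition \ref{prop-tri}.

The supremum over $t$ of the left-hand side of \eqref{mass} controls $\|w\|_{L^\infty_tL^2_x}^2+\|w\|_{L^2}^2$.

\begin{lem}\label{lem-weak}
Let $\|V\|_{W^{l,b}}\le R$ and $u\in X^\sigma$. For $-\kappa/2\le\beta\le\sigma$,
\begin{equation}\label{local}
\|u\|_{X^\beta}\lesssim_R\|\Lambda^{\beta+\kappa/2}\ha u\|_{L^2(\cH)}+\|u\|_{L^2}+\|\cL_Vu\|_{Y^\beta}.
\end{equation}
If moreover $u'\in X^\sigma$, $\cL_Vu=\cL_{V'}u'=0$ and $u(0)=u'(0)$, then
\begin{equation}\label{weak}
\|u-u'\|_{X^{-\kappa/2}}\lesssim_R\|V-V'\|_{W^{-1/2,b}}\|u'\|_{X^\sigma}.
\end{equation}
\end{lem}

\begin{proof}
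We have $\|\theta u\|_{Y^\beta}\lesssim\|\Lambda^\beta\ha u\|_{L^2}\lesssim\|u\|_{X^{\beta-\kappa/2}}$. By \eqref{symbol} and \eqref{prod1},
\[
\|u\|_{X^\beta}\lesssim\|\Lambda^{\beta+\kappa/2}\ha u\|_{L^2(\cH)}+\|\cL_Vu\|_{Y^\beta}+(1+R)\|u\|_{X^{\beta-\delta}}.
\]
Interpolating the last norm between $X^\beta$ and $X^{-1}$ gives \eqref{local}.

Now let $w=u-u'$, so that $\cL_Vw=\re(V-V')u'$. Denote the right-hand side of \eqref{weak} by $B$. By \eqref{prod2}, \eqref{local} and \eqref{mass},
\[
\|w\|_{X^{-\kappa/2}}\lesssim_R\|w\|_{L^2}+B,\qquad\|w\|_{L^2}^2\lesssim B\|w\|_{X^{-\kappa/2}}.
\]
These two inequalities imply \eqref{weak}.
\end{proof}

\section{Proof of the key estimate}
The following theorem states that a rough wave potential preserves the $H^s$ regularity of the Schr\"odinger flow.

\begin{thm}\label{key}
Let $V$ be supported in $\{|t|\le2\}$ and satisfy
\begin{equation}\label{potential}
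\|V\|_{W^{l,b}}+\|(i\partial_t+|\nabla|)V\|_{L^2_tH^{\gamma-1}_x}\le R.
\end{equation}
For every $u_0\in H^s$ there is a unique $u\in X^\sigma$ with $\cL_Vu=0$ and $u(0)=u_0$. It satisfies
\begin{gather}
\|u\|_{X^\sigma}\lesssim_R\|u_0\|_{H^s},\label{key1}\\
\|P_Nu\|_{L^\infty_tL^2_x}\lesssim_R\|P_Nu_0\|_{L^2}+N^{-s-\delta}\|u_0\|_{H^s}.\label{key2}
\end{gather}
In particular $u\in C(\R;H^s)$.
\end{thm}

Uniqueness is contained in \eqref{weak}. It suffices to prove \eqref{key1} and \eqref{key2} when $V$ and $u_0$ have bounded spatial frequencies. Indeed, frequency truncation preserves \eqref{potential} and converges in $W^{l,b}$, so \eqref{prod1} allows us to pass to a weak limit in $X^\sigma$.

For such $V$ and $u_0$, the solution is smooth in $x$ and decays exponentially in $t$. It belongs to $H^2_tH^m_x$ for all $m$, since $V\in H^1_tH^m_x$. By \eqref{mass},
\[
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2}\lesssim\|u_0\|_{L^2}.
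\]

Write $n=\re V$. Let $S_N$ be the sharp spatial Fourier projection to $\{|\xi|\le K_N\}$, where $K_N=2^{-20}N^2$. We define
\[
v_N=S_NQ_Nu
\]
and
\[
A=\|u_0\|_{L^2}+\sup_NN^s\bigl(\|P_Nu\|_{L^\infty_tL^2_x}+N^{-\kappa/2}\|v_N\|_X\bigr)<\infty .
\]
For large $N$, we have $\ha u=\sum_{N'\sim N}\ha v_{N'}$ on $\cH\cap\{\Lambda\sim N\}$, and $\|v_{N'}\|_{L^2}\lesssim N^{-s}A$. Since $\sigma+\kappa/2<s$, \eqref{local} gives
\begin{equation}\label{Xsigma}
\|u\|_{X^\sigma}\lesssim_RA.
\end{equation}

Until the end of the proof of Lemma \ref{lem-comp}, $N$ is large. The function $\ha v_N$ is supported in
\[
\Sigma_N=\{|\xi|\le K_N,\ N^2/4\le|\tau|\le4N^2\}.
\]
We will repeatedly use that
\begin{equation}\label{Sigma}
N\lesssim\Lambda\lesssim N^2\ \text{ on }\Sigma_N,\qquad\Lambda\sim N\ \text{ on }\Sigma_N\cap\cH.
\end{equation}
Applying $S_NQ_N$ to the equation, we find
\begin{equation}\label{eq-v}
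(i\partial_t+\Delta+i\theta)v_N=S_N(nv_N)+F_N,
\end{equation}
where
\[
F_N=S_NQ_N(nu)-S_N(nS_NQ_Nu)-iS_N[Q_N,\theta]u.
\]
The term $S_N(nv_N)$ contains the backscattering, and it does not change the mass of $v_N$. The next lemma shows that $F_N$ is perturbative for all times.

\begin{lem}\label{lem-F}
If $\ha\phi$ is supported in $\Sigma_N$, then for every interval $I$,
\[
\Bigl|\int_I\!\int F_N\ov\phi\,dxdt\Bigr|\lesssim_RN^{-s-\kappa/2-\delta}A\|\phi\|_X.
\]
\end{lem}

\begin{proof}
We normalize $\|\phi\|_X=1$. The outer projections $S_N$ can be dropped because $S_N\phi=\phi$. When $Q_N$ acts on a product, we write it as an average of time translations. This is harmless, since our norms and Fourier supports are translation invariant.

The term with $[Q_N,\theta]$ is $\lesssim N^{-2}\|u\|_{L^2}\|\phi\|_{L^2}\lesssim N^{-2-\kappa/2}A$, which is acceptable since $s<2$.

For the other two terms, we split $u=u_1+u_2$, where $u_1$ is the part with $|\xi|\le2^{-10}K_N$. The contribution of $u_1$ is $[Q_N,n]u_1$, and it involves only the part of $V$ with $|\xi|\le2K_N$. We split this part as $V_1+V_2$, where $\ha V_1$ is supported in $\{|\tau|\le2^{-10}N^2\}$ and $\ha V_2$ in the complement. The terms with $\ov{V_j}$ are estimated in the same way as those with $V_j$.

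\underline{Case 1: the contribution of $u_2$.}
Consider $\Pi_{N_1}u_2$ and $\Pi_{N_2}\phi$, where $N_1\gtrsim N^2\gtrsim N_2$. Either $N_1\ge2^{10}N_2$, or $N_2\sim N^2$. In the latter case the Fourier transform of $\Pi_{N_2}\phi$ vanishes on $\cH$ by \eqref{Sigma}. Hence \eqref{tri2} with $r=l$ applies to each of the two terms separately. Their sum is
\[
\lesssim\sum_{N_1\gtrsim N^2\gtrsim N_2}N_1^{-\alpha-\sigma+C\eta}R\|u\|_{X^\sigma}\lesssim_RN^{-2\alpha-2\sigma+C\eta}A.
\]
This is acceptable by \eqref{par2}, as $\gamma<\alpha$.

\underline{Case 2: the term $[Q_N,V_2]u_1$.}
On the support of $\ha V_2$ we have $|\tau-|\xi||\gtrsim N^2$. Therefore \eqref{potential} gives
\[
\|V_2\|_{L^2_tH^{\gamma-1}_x}\lesssim N^{-2}R.
\]
Let $w$ have spatial frequencies $\lesssim N^2$, and write $M=\max(N_1,N_2)$. By \eqref{bil}, $\sigma<1/2$ and $\gamma+\sigma<1$,
\begin{equation}\label{wphi}
\begin{split}
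\|w\ov\phi\|_{L^2_tH^{1-\gamma}_x}&\lesssim\sum_{N_1,N_2}\min(M,N^2)^{1-\gamma}M^{-\sigma+2\eta}\|w\|_{X^\sigma}\\
&\lesssim N^{2-2\gamma-2\sigma+C\eta}\|w\|_{X^\sigma}.
\end{split}
\end{equation}
We apply this to the time translates of $u_1$. Both halves of the commutator contribute $\lesssim_RN^{-2\gamma-2\sigma+C\eta}A$, which is acceptable by \eqref{par2}.

\underline{Case 3: the term $[Q_N,V_1]u_1$.}
Because of the temporal frequency support of $V_1$, we may replace $u_1$ by
\[
w=\sum_{N/4\le N'\le4N}Q_{N'}u_1.
\]
This is a spatial frequency truncation of $\sum_{N/4\le N'\le 4N}v_{N'}$, since $2^{-10}K_N\le K_{N/4}$. Hence
\[
\|w\|_X\lesssim N^{\kappa/2-s}A.
\]
We write
\[
[Q_N,V_1]w(t)=-\int_\R\int_0^1hq_N(h)\,(\partial_tV_1)(t-\vartheta h)\,w(t-h)\,d\vartheta dh,
\]
and note that $\int|hq_N(h)|\,dh\lesssim N^{-2}$. Moreover $\partial_tV_1=i|\nabla|V_1-iG_1$, where $\|G_1\|_{L^2_tH^{\gamma-1}_x}\le R$. The contribution of $G_1$ is bounded by \eqref{wphi}, exactly as in Case 2.

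For $|\nabla|V_1$, consider $\Pi_{N_1}w$ and $\Pi_{N_2}\phi$, and let $M=\max(N_1,N_2)$. Then $N\lesssim M\lesssim N^2$, and the derivative on $V_1$ costs a factor $O(M)$. If $M\sim N$, we use \eqref{tri1} with $r=l$, in which the exponent is negative. If $M\gg N$, the factor of frequency $M$ has $|\tau|\sim N^2$. It thus lives outside $\cH$, and \eqref{tri2} applies. The total contribution is
\[
\lesssim N^{-2}\Bigl(N+\sum_{N_1,N_2\lesssim N^2}M^{1-\alpha+C\eta}\Bigr)R\|w\|_X\lesssim_RN^{-2\alpha+\kappa/2-s+C\eta}A,
\]
where we used $2\alpha<1$. This is acceptable because $\kappa<2\alpha$.
\end{proof}

Next we compare the temporal localization with the spatial one.

\begin{lem}\label{lem-comp}
We have $\|P_Nu-v_N\|_{L^\infty_tL^2_x}\lesssim_RN^{-s-\delta}A$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the Fourier multiplier with symbol
\[
m(\tau,\xi)=\frac{\psi_N(|\tau|^{1/2})-\psi_N(|\xi|)}{\tau+|\xi|^2}=\int q_N(h)\frac{e^{-ih\tau}-e^{ih|\xi|^2}}{\tau+|\xi|^2}\,dh.
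\]
Since $S_NP_N=P_N$, the equation gives
\[
P_Nu-v_N=S_N\mathcal M(nu-i\theta u).
\]

We need two bounds for $\mathcal M$. The inverse Fourier transform of $m$ in $\tau$ has modulus
\[
\Bigl|\int_{h/t>1}q_N(h)e^{ih|\xi|^2}dh\Bigr|\lesssim\LR{N^2t}^{-2}\,\frac{N^2}{N^2+|\xi|^2},
\]
where we integrate by parts if $|\xi|\ge N$. Consequently
\begin{equation}\label{m1}
\|\mathcal MF\|_{L^\infty_tL^2_x}\lesssim N^{-2-r}\|F\|_{L^\infty_tH^r_x}\qquad(-2\le r\le0).
\end{equation}
Furthermore $|m|\lesssim\Lambda^{-2}$. Bernstein's inequality in time then yields
\begin{equation}\label{m2}
\|\Pi_{N_2}\mathcal MF\|_{L^\infty_tL^2_x}\lesssim\|\fa^{-1/2}\ha{\Pi_{N_2}F}\|_{L^2(\supp m)}.
\end{equation}

By \eqref{m1}, the term $\theta u$ contributes $O(N^{-2}A)$. We split $u=u_{\rm lo}+u_{\rm hi}$, where $u_{\rm lo}$ is the part with $|\xi|\le2^{20}N$. Recall that $\|n\|_{L^\infty_tH^l_x}\lesssim R$. The Sobolev multiplication law on $\R^2$ gives
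\[
\|nw\|_{H^l}\lesssim\|n\|_{H^l}\|w\|_{H^{1+\eta}},\qquad\|nw\|_{H^{-1}}\lesssim\|n\|_{H^l}\|w\|_{H^{-l+\eta}}.
\]
By the first inequality and \eqref{m1},
\[
\|\mathcal M(nu_{\rm lo})\|_{L^\infty_tL^2_x}\lesssim_RN^{-2-l+\max(0,1-s)+C\eta}A.
\]
This is acceptable because $s<l+2$ and $l>-1$.

If $s>-l$, the second inequality and \eqref{m1} give
\[
\|\mathcal M(nu_{\rm hi})\|_{L^\infty_tL^2_x}\lesssim_RN^{-1-l-s+\eta}A,
\]
which is acceptable too.

If $s\le-l$, we use \eqref{m2} and duality for $n\,\Pi_{N_1}u_{\rm hi}$, where $N_1\ge2^{20}N$. If $N_2\le2^{10}N$, then $N_1\ge2^{10}N_2$. If $N_2>2^{10}N$, then $\supp m\cap\{\Lambda\ge N_2\}$ is disjoint from $\cH$. In both situations \eqref{tri2} applies, and
\begin{align*}
\|\mathcal M(nu_{\rm hi})\|_{L^\infty_tL^2_x}&\lesssim\sum_{N_1\ge N}\sum_{N_2}\max(N_1,N_2)^{-\alpha+C\eta}N_1^{-\sigma}R\|u\|_{X^\sigma}\\
&\lesssim_RN^{-\alpha-\sigma+C\eta}A.
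\end{align*}
The second condition in \eqref{par2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $N$ be large and put $B=N^{-s-\delta}A$. Since $n$ is real and $S_Nv_N=v_N$, equation \eqref{eq-v} gives
\[
\frac d{dt}\|v_N\|_{L^2_x}^2+2\theta\|v_N\|_{L^2_x}^2=2\im\int F_N\ov{v_N}\,dx.
\]
We integrate from $0$ and apply Lemma \ref{lem-F} with $\phi=v_N$. This yields
\begin{equation}\label{energy}
\|v_N\|_{L^\infty_tL^2_x}^2+\|v_N\|_{L^2}^2\lesssim_R\|v_N(0)\|_{L^2}^2+BN^{-\kappa/2}\|v_N\|_X.
\end{equation}

On the other hand, \eqref{symbol} and \eqref{Sigma} imply
\[
\|v_N\|_X\lesssim N^{\kappa/2}\|v_N\|_{L^2}+\|(i\partial_t+\Delta)v_N\|_{Y^0}.
\]
The last norm can be computed by testing against functions with Fourier support in $\Sigma_N$. By \eqref{eq-v}, \eqref{prod1} with $\beta=0$, and Lemma \ref{lem-F}, it is
\[
\lesssim_R\|v_N\|_{L^2}+N^{-\delta}\|v_N\|_X+B.
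\]
If $N$ is large in terms of $R$, the middle term is absorbed, and we obtain
\[
N^{-\kappa/2}\|v_N\|_X\lesssim_R\|v_N\|_{L^2}+B.
\]
Together with \eqref{energy}, this gives
\[
\|v_N\|_{L^\infty_tL^2_x}+N^{-\kappa/2}\|v_N\|_X\lesssim_R\|v_N(0)\|_{L^2}+B.
\]
Using Lemma \ref{lem-comp} on both sides, we conclude that
\begin{equation}\label{final}
\|P_Nu\|_{L^\infty_tL^2_x}+N^{-\kappa/2}\|v_N\|_X\le C_R\bigl(\|P_Nu_0\|_{L^2}+N^{-s-\delta}A\bigr).
\end{equation}

Choose $N_0=N_0(R)$ such that \eqref{final} holds for $N\ge N_0$ and $C_RN_0^{-\delta}\le1/2$. For $N<N_0$, the left-hand side of \eqref{final} is $\lesssim N_0^2\|u_0\|_{L^2}$ by the mass bound. Hence $A\le C_R'\|u_0\|_{H^s}+A/2$, that is, $A\lesssim_R\|u_0\|_{H^s}$. Now \eqref{key1} follows from \eqref{Xsigma}, and \eqref{key2} from \eqref{final}.
\end{proof}

\section{Proof of Theorem \ref{mth}}
For $0<T\le1$, write $\one_T=\one_{[-T,T]}(t)$. By \eqref{prod2}, duality and \eqref{cutoff},
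\begin{equation}\label{wave1}
\|\one_T|\nabla|(u\ov w)\|_{W^{-1/2,b-1}}+\|\one_T|\nabla|(\ov uw)\|_{W^{-1/2,b-1}}\lesssim T^\eta\|u\|_{X^\sigma}\|w\|_{X^{-\kappa/2}}.
\end{equation}
Since $\gamma<2\sigma<1$, summation of \eqref{bil} gives $\|\Lambda^{\gamma+2\eta}\ha{|u|^2}\|_{L^2}\lesssim\|u\|_{X^\sigma}^2$. In particular $|u|^2\in H^\eta_tH^\gamma_x$. The Sobolev and H\"older inequalities in time then yield
\begin{equation}\label{wave2}
\|\one_T|\nabla||u|^2\|_{L^2_tH^{\gamma-1}_x}\lesssim T^\eta\|u\|_{X^\sigma}^2.
\end{equation}

\underline{Existence.}
Let the datum $(u_0,V_0)$ have norm at most $\varrho$. The set
\[
\mathcal B=\bigl\{G:\ G=\one_TG,\ \|G\|_{W^{-1/2,b-1}}+\|G\|_{L^2_tH^{\gamma-1}_x}\le1\bigr\}
\]
is complete in the metric of $W^{-1/2,b-1}$. For $G\in\mathcal B$, let
\[
V[G]=\chi(t)\Bigl(e^{it|\nabla|}V_0-i\int_0^te^{i(t-t')|\nabla|}G(t')\,dt'\Bigr).
\]
By \eqref{duhamel} and $\gamma-1<l$, this function satisfies \eqref{potential} with $R=C(1+\varrho)$. Let $u[G]$ be the corresponding solution given by Theorem \ref{key}, and put
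\[
\Phi(G)=-\one_T|\nabla||u[G]|^2.
\]
By \eqref{key1}, \eqref{wave1} and \eqref{wave2}, $\Phi$ maps $\mathcal B$ into itself if $T=T(\varrho)$ is small.

The free wave cancels in $V[G]-V[G']$. Therefore \eqref{duhamel}, \eqref{weak} and \eqref{wave1} imply
\[
\|\Phi(G)-\Phi(G')\|_{W^{-1/2,b-1}}\lesssim_\varrho T^\eta\|u[G]-u[G']\|_{X^{-\kappa/2}}\lesssim_\varrho T^\eta\|G-G'\|_{W^{-1/2,b-1}}.
\]
Thus $\Phi$ has a unique fixed point $G\in\mathcal B$ for small $T$. On $[-T,T]$ we have $\theta=0$ and $\chi=1$. Hence $(u[G],V[G])$ is a solution of \eqref{Z} in $C([-T,T];H^s\times H^l)$. It conserves $\|u\|_{L^2_x}$ by \eqref{mass}.

\underline{Uniqueness.}
Let $(u,V)$ be any solution in the stated class. For sufficiently small $T$, the function $G=-\one_T|\nabla||u|^2$ belongs to $\mathcal B$, by \eqref{wave1} and \eqref{wave2}. Moreover $V=V[G]$ on $[-T,T]$. The difference $u-u[G]$ solves the linear equation on $(-T,T)$ with zero datum. The identity \eqref{mass} is local in time, as one sees by inserting a smooth time cutoff. So $u=u[G]$ on $[-T,T]$, and $G$ is the fixed point of $\Phi$. Thus two solutions which agree at one time agree nearby. By continuity, they agree on their common interval of existence.

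\underline{Continuous dependence.}
Let $(u_0^j,V_0^j)\to(u_0,V_0)$ in the ball of radius $\varrho$ of $H^s\times H^l$. Denote the corresponding fixed points and solutions by $G^j,u^j,V^j$ and $G,u,V$.

We first identify the weak limit. Along a subsequence, $u^j\rightharpoonup u^*$ in $X^\sigma$, and hence $u^j\to u^*$ in $L^2_{\rm loc}(\R^3)$. As $|u^j|^2$ is bounded in $L^2$, it follows that
\[
G^j\rightharpoonup G^*=-\one_T|\nabla||u^*|^2\in\mathcal B,\qquad V^j\rightharpoonup V[G^*]\ \text{ in }W^{l,b}.
\]
We test $(\re V^j)u^j$ against a Schwartz function $\phi$. By \eqref{prod1}, the part of $u^j$ with $\Lambda\ge M$ contributes $O(M^{-\delta})$, uniformly in $j$. The remaining part of $u^j$, multiplied by $\ov\phi$, converges in $\mathcal S(\R^3)$. Hence $\cL_{V[G^*]}u^*=0$. Also $u^*(0)=u_0$, since $X^\sigma\subset C(\R;L^2)$. Therefore $G^*$ is a fixed point of $\Phi$. This shows that $u^*=u$, and that the whole sequence converges weakly.

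Next we upgrade the convergence. The bound in $X^\sigma$ implies that the functions $e^{-it\Delta}u^j(t)$ are equicontinuous with values in $L^2$. So $u^j(t_j)\rightharpoonup u(t)$ in $L^2$ whenever $t_j\to t$ in $[-T,T]$. The norms converge by conservation of mass, and thus $u^j\to u$ in $C([-T,T];L^2)$. By \eqref{key2}, the high frequency tails of $u^j$ are uniformly small in $C([-T,T];H^s)$. Hence $u^j\to u$ in this space.

Finally, the free parts of $V^j$ converge in $C([-T,T];H^l)$. The Duhamel parts are bounded in $C([-T,T];H^{-1/2})$. Each of their Littlewood--Paley pieces converges in $C([-T,T];L^2)$, because $|u^j|^2\to|u|^2$ in $C([-T,T];L^1)$. Since $l<-1/2$, we conclude that $V^j\to V$ in $C([-T,T];H^l)$. This completes the proof of Theorem \ref{mth}. \qed

\end{document}
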